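\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
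\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\SL}{SL}

\title[Tropicalization for reductive group actions]{Tropicalization is a stack quotient for reductive group actions of any complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ulirsch identified the tropicalization of a toric variety with the stack quotient of its Berkovich space by the affinoid torus. We extend his theorem to every action of a split reductive group on a geometrically normal variety, over any non-Archimedean field. The quotient by the maximal affinoid subgroup is a family of convex polyhedra, indexed by those valuations on fields of Borel invariants that have positive radius. If the residue characteristic is not $2$, each polyhedron is a translate of the valuation cone. The main step is a lifting theorem that reduces arbitrary real valuations to Abhyankar valuations.
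\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a complete non-Archimedean field, whose absolute value may be trivial, and let $p\geq 0$ be its residue characteristic. Fix a split connected reductive group $G$ over $\Z$, with Borel subgroup $B=TU$, Weyl group $W$, and character lattice $M$ of $T$. We write $G^\circ\subseteq G_k^{an}$ for the affinoid subgroup on which all functions in $\Z[G]$ have absolute value at most one.

\subsection{The toric case}
Suppose that $G=T$ and that $X$ is a toric variety with fan $\Delta$. Kajiwara \cite{Kaj} and Payne \cite{Pay} construct a tropicalization map from $X^{an}$ onto a partial compactification $N_\R(\Delta)$ of $\Hom(M,\R)$. By \cite[Theorem 1.1]{Uli} this map induces a homeomorphism
\[
\big|[X^{an}/T^\circ]\big|\xrightarrow{\ \sim\ }N_\R(\Delta).
\]
Two features make the answer so simple: the group is commutative, and a Borel subgroup has a dense orbit. We dispense with both.

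\subsection{The reductive case}
Let $X$ be a $k$-scheme of finite type with an action of $G$. We assume that $X$ is \emph{locally linear}, i.e.\ covered by $G$-stable open subschemes that embed equivariantly into projective spaces of $G$-modules. Affine $G$-schemes are locally linear. By Sumihiro's theorem \cite{Sum}, so are all geometrically normal and geometrically integral $G$-varieties.

Let $Y\subseteq X$ be an integral $G$-stable closed subscheme, and let $k(Y)^{(B)}$ be the group of non-zero $B$-semi-invariant rational functions on $Y$. Their weights form a lattice $M(Y)$, and there is an exact sequence
\[
1\longrightarrow \big(k(Y)^B\big)^\times\longrightarrow k(Y)^{(B)}\longrightarrow M(Y)\longrightarrow 0 .
\]
The transcendence degree of $k(Y)^B$ is the \emph{complexity} of $Y$. For a real valuation $y$ of $k(Y)^B$ extending the valuation $-\log|\cdot|$ of $k$, let $N_y$ be the set of homomorphisms $u\colon k(Y)^{(B)}\to\R$ that extend $y$. It is an affine space under $\Hom(M(Y),\R)$. The \emph{valuation cone} $\calV(Y)\subseteq\Hom(M(Y),\R)$ consists of the homomorphisms induced by the $G$-invariant valuations of $k(Y)$ that are trivial on $k(Y)^B$. It does not depend on the absolute value of $k$.

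The target of our tropicalization map is the set
\[
N_\R(X)=\bigsqcup_{(Y,y)}N_y .
\]
We give it the coarsest topology with the following property: for every $B$-stable open $X_0\subseteq X$ and every semi-invariant $f\in\mathcal{O}(X_0)$, the points $(Y,u)$ with $Y\cap X_0\neq\emptyset$ form an open set, on which $u(f|_Y)\in\R\cup\{\infty\}$ is a continuous function. For $x\in X^{an}$ let $\bfp(x)$ be the image of the Gauss point of $G^\circ_{\mathcal{H}(x)}$ under the orbit map. It lies over the generic point of some $Y$ as above. Restricting $-\log|\cdot|_{\bfp(x)}$ to $k(Y)^{(B)}$ defines
\[
\trop\colon X^{an}\longrightarrow N_\R(X).
\]

\begin{definition}
A valuation $y$ of $k(Y)^B$ is \emph{thick} if there are a non-Archimedean extension $L$ of $k$, a point $\xi\in Y(L)$ over the generic point of $Y$, and a neighborhood $\Omega$ of $1$ in $G_L^{an}$, such that every non-zero $\phi\in k(Y)^B$ is defined at all points of $\Omega\xi$ and has valuation $y(\phi)$ there.
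\end{definition}

Thus $y$ is thick when it has positive radius along the $G$-orbits.

\begin{theorem}\label{thm_main}
Let $X$ be a locally linear $G$-scheme of finite type over $k$.
\begin{enumerate}[(i)]
\item The map $\trop$ is the composition of the quotient map $X^{an}\to\big|[X^{an}/G^\circ]\big|$ and a homeomorphism
\[
\big|[X^{an}/G^\circ]\big|\xrightarrow{\ \sim\ }\Trop(X)
\]
onto a closed subset $\Trop(X)$ of $N_\R(X)$.
\item The set $P_y=\Trop(X)\cap N_y$ is non-empty if and only if $y$ is thick. Every Abhyankar valuation is thick.
\item For thick $y$, the set $P_y$ is a convex polyhedron with recession cone $\calV(Y)$. If $p\neq2$, it is a translate of $\calV(Y)$.
\end{enumerate}
\end{theorem}

For a toric variety the $Y$ are the orbit closures, each has $k(Y)^B=k$, and each valuation cone is the whole space. So $\Trop(X)=N_\R(X)=N_\R(\Delta)$, and we recover Ulirsch's theorem. In general, Proposition \ref{prop_image} gives explicit inequalities for $P_y$.

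The condition $p\neq 2$ cannot be removed (Example \ref{ex_conics}). Nor can local linearity simply be dropped from (i): for a nodal cubic with its $\G_m$-action the quotient is a circle, whereas the node has only one neighborhood in $N_\R(X)$.

\begin{example}
Let $k$ be algebraically closed and let $G=\SL_2$ act on $X=G$ from the left. If $(c,d)$ is the bottom row of a matrix, then $k(X)^B=k(c/d)$. So $y$ is a point of $(\PP^1)^{an}$, and $\lambda=-\log\max(|c|,|d|)$ is a coordinate on $N_y$. Assume by symmetry that $t=c/d$ has $|t|_y\leq1$, and let $r(y)=\inf_{a\in k}|t-a|_y$ be the radius of $y$. Then
\[
P_y=\{\lambda\mid 2\lambda\leq\log r(y)\}.
\]
Indeed, the determinant being one forces $1\leq|c-ad|\cdot|d|$ at $\bfp(x)$ for all $a\in k$. Conversely, each $\lambda$ in this half-line is attained by the matrix $\left(\begin{smallmatrix}s^{-1}&0\\ st&s\end{smallmatrix}\right)$ with $|s|=e^{-\lambda}$. So the quotient has one half-line over each point of type $2$, $3$ or $4$.
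\end{example}

For Abhyankar valuations, we show that finitely many inequalities define $P_y$ and that its tangent cones are valuation cones over the residue field. This argument is not available for other valuations. Already for a point of type $4$ in the example, the reduction at the endpoint of $P_y$ does not detect that it is an endpoint. We get around this with Theorem \ref{thm_lifting}: after an extension of the ground field, any finitely many points of $P_y$ lift \emph{simultaneously} to the polyhedron of a single Abhyankar valuation. Its proof needs neither resolution of singularities nor local uniformization.

\subsection{Applications}

\subsubsection{Invariant valuations}
Let $k$ be algebraically closed and trivially valued. Knop described the $G$-invariant valuations of $k(Y)$ above a \emph{geometric} valuation of $k(Y)^B$, in \cite{Kno93} for $p=0$ and in \cite{Kno14} for $p\neq 2$; see also \cite[Section 20]{Tim}. For geometric $y$, part (iii) is essentially his result. Theorem \ref{thm_main} extends it to all real valuations, which is new in complexity at least two even over $\mathbb{C}$. It also extends it to all valued ground fields, including those of mixed characteristic.

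\subsubsection{Polar coordinates}
Suppose that $p\neq2$ and that $\calV(Y)$ contains no line. Then every thick valuation of $k(Y)^B$ has a distinguished $G^\circ$-invariant extension to $k(Y)$, namely the apex of $P_y$. For semisimple $G$ this yields a canonical bijection
\[
\big|[G^{an}/G^\circ]\big|\ \longleftrightarrow\ \{\text{thick valuations of }k(B\backslash G)\}\times\{\text{antidominant Weyl chamber}\}
\]
(see Example \ref{ex_group}), a counterpart of polar coordinates on a symmetric space.

\subsection{Earlier approaches}
The map $\bfp$ is Berkovich's $\ast$-multiplication \cite[Chapter 5]{Ber}, applied to toric varieties by Thuillier \cite{Thu}. Tropicalization of spherical varieties, the case of complexity zero, is due to Tevelev and Vogiannou \cite{TV}, Nash \cite{Nas}, and Kaveh and Manon \cite{KM}. The closest predecessor of Theorem \ref{thm_main} is a theorem of Coles \cite{Col}, who identifies this tropicalization with $\bfp(X^{an})$ for spherical $X$ over a trivially valued algebraically closed field; see also \cite{CU}. Our treatment of semi-invariants adapts the theory of Luna and Vust \cite{LV}, Brion and Pauer \cite{BP}, and Knop \cite{Kno93}. We use the Brion--Knop theorem on valuation cones of spherical varieties as an input and do not reprove it.

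\subsection{Conventions and prerequisites}
A \emph{valued field} $L$ carries a real non-Archimedean absolute value and need not be complete. Its residue field is $\widetilde L$. A \emph{point} of an $L$-algebra is a multiplicative seminorm extending the absolute value of $L$. We call it an \emph{absolute value} if its kernel is zero.

A \emph{$G$-ring} is a commutative ring with a rational action of the $\Z$-group $G$. We speak likewise of $G$-algebras and $G$-domains over a field. Gradings of $G$-rings are by abelian groups and have $G$-stable pieces. Fix a basis $(e_j)$ of the free abelian group $\Z[G]$ and write the coaction as $\mu(a)=\sum_j e_j\otimes D_ja$, so that $a(g\xi)=\sum_je_j(g)\,(D_ja)(\xi)$. The subgroup $\gen{a}$ spanned by the $D_ja$ is the $G$-submodule generated by $a$.

A \emph{semi-invariant} is a $T$-weight vector in $A^U$. Every non-zero $G$-module contains a non-zero semi-invariant. If $f$ is a semi-invariant of weight $\chi$, then $\chi$ is dominant, all weights of $\gen f$ are at most $\chi$, and the $\chi$-weight space of $\gen f$ is $\Z f$. We need two deeper facts.

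\begin{enumerate}
\item[(F1)] If $A\to C$ is a surjection of $G$-rings, every element of $C^U$ has a power in the image of $A^U$. If $A$ is finitely generated over $\Z$ or over a field, so is $A^U$. This is \cite[Theorems 3 and 12, Proposition 6]{FvdK}, combined with the transfer principle $A^U=(A\otimes\Z[G]^U)^G$.
\item[(F2)] A $G$-algebra $A$ over a field is integral over every $G$-stable subalgebra containing $A^U$ \cite{Gro,vdK}.
\end{enumerate}

If $C$ in (F1) contains a field, more is true. For $\phi\in C^U$ the image contains $n\phi^q$, where $q$ is a power of the characteristic exponent and $n$ is an integer invertible in $C$. To see this, apply (F1) to $t+\phi\in C[t]$ and take a suitable coefficient of $(t+\phi)^N$.

\section{Invariant points}

We begin by realizing the quotient inside $X^{an}$, and then show that semi-invariants separate its points.

For a valued field $L$, the Gauss norm $|\sum c_je_j|=\max|c_j|$ on $L[G]$ is multiplicative, since $G_{\widetilde L}$ is integral. We always give the function field $L(G)$ this absolute value. Its residue field is $\widetilde L(G)$. Let $\gamma$ be the tautological $L(G)$-point of $G$. If $x\in X^{an}$ is represented by $\xi\in X(L)$, then $\bfp(x)$ is represented by $\gamma\xi$. In particular, $\bfp$ commutes with equivariant morphisms, and $\bfp(x)$ lies over the generic point of the closure of the image of the orbit map $G_L\to X$. We call $x$ \emph{invariant} if $\bfp(x)=x$, and we write $\frakS(X)$ for the set of invariant points.

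\begin{proposition}\label{prop_retraction}
The map $\bfp$ is a continuous retraction of $X^{an}$ onto $\frakS(X)$. It induces a homeomorphism $\big|[X^{an}/G^\circ]\big|\simeq\frakS(X)$.
\end{proposition}

The argument is that of \cite[Section 4]{Uli}.

\begin{proof}
For every analytic space $S$, the Gauss norms define a continuous section of the projection $G^\circ\times S\to S$ \cite[Section 5.2]{Ber}. Hence $\bfp$ is continuous and the action groupoid is universally submersive. By \cite[Propositions 2.14 and 3.4]{Uli} the quotient is an analytic stack. Its underlying space is the topological quotient of $X^{an}$ by the relation $\xi\sim g\xi$, where $\xi\in X(L)$ and $g\in G^\circ(L)$. Right translation by such a $g$ preserves the Gauss norm, so $\bfp$ is constant on equivalence classes. Moreover $x\sim\bfp(x)$. Thus $\bfp$ is idempotent and its fibers are the equivalence classes. Finally, a continuous retraction is a quotient map.
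\end{proof}

For a point $x$ of any $G$-algebra $A$ over a valued field we have
\[
|a|_{\bfp(x)}=\max_j|D_ja|_x\geq|a|_x .
\]
Call a seminorm on $A$ \emph{invariant} if $\|D_ja\|\leq\|a\|$ for all $a$ and $j$. For points this agrees with the previous definition. If a point $x$ is bounded by an invariant seminorm, then so is $\bfp(x)$. The balls $A_{\leq r}$ and $A_{<r}$ of an invariant seminorm are $G$-submodules. So an invariant point $x$ gives a surjection of graded $G$-rings
\begin{equation}\label{eq_Rees}
\bigoplus_{r>0}A_{\leq r}\longrightarrow\gr_xA=\bigoplus_{r>0}A_{\leq r}/A_{<r},
\end{equation}
and $\gr_xA$ is a $G$-domain over the residue field.

\begin{proposition}\label{prop_injective}
Two invariant points $x,x'$ of a $G$-algebra $A$ that agree on all semi-invariants are equal.
\end{proposition}

\begin{proof}
Suppose that $|a|_{x'}<|a|_x=r$. Form the balls for the invariant seminorm $\max(x,x')$, and let $C$ be the image of $\bigoplus_s A_{\leq s}$ in $\gr_xA\times\gr_{x'}A$. The kernel of $C\to\gr_{x'}A$ is non-zero in degree $r$, so it contains a non-zero semi-invariant $c$ of that degree. By (F1) some power $c^n$ lifts to a semi-invariant $f\in A_{\leq r^n}$. Since $\gr_xA$ is a domain, $|f|_x=r^n>|f|_{x'}$. This is a contradiction.
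\end{proof}

Applied to trivial absolute values, the proposition shows that a $G$-stable prime ideal is determined by the semi-invariants it contains.

\section{Tails and inequalities}

This section determines which absolute values on $A^U$ come from invariant points of a $G$-domain $A$.

\subsection{Tails}
A \emph{relation} in a $G$-ring $A$ is a tuple $(f;f_1,\dots,f_s)$ of non-zero semi-invariants, of weights $\chi,\chi_1,\dots,\chi_s$, with
\[
f\in\gen{f_1}\cdots\gen{f_s}.
\]
Its \emph{tail} is $\tau=\chi_1+\dots+\chi_s-\chi$. This is a sum of positive roots, and $\tau=0$ implies $f\in\Z f_1\cdots f_s$. For a set $\Phi$ of non-zero semi-invariants consider the graded $G$-ring
\[
S(\Phi)=\bigoplus_{d\in\N^{(\Phi)}}\ \prod_{f\in\Phi}\gen f^{d_f},
\]
where the products are formed in $A$. Its non-zero homogeneous semi-invariants are the relations with $f_1,\dots,f_s\in\Phi$.

For a $G$-domain $A$, let $\Xi(A)\subseteq M_\R$ be the span of the weights of semi-invariants. Let $\calT(A)\subseteq\Xi(A)$ be the convex cone generated by the tails, and put
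\[
\calV(A)=\{\lambda\in\Xi(A)^*\mid\gen{\lambda,\tau}\leq0\text{ for all }\tau\in\calT(A)\}.
\]

\begin{lemma}\label{lem_tails}
Let $\theta\colon\calA\to C$ be a surjection of $G$-rings, where $\calA$ is graded and $C$ is a domain containing a field. Then every tail of $C$ has a positive multiple that is the tail of a relation $(f;f_1,\dots,f_s)$ between homogeneous elements of $\calA$ with $\theta(f)\neq0$.
\end{lemma}

\begin{proof}
Let $(\phi;\phi_1,\dots,\phi_s)$ be a relation in $C$ with tail $\tau$. If $q$ is a power of the characteristic exponent, then $\gen{a^q}=\{b^q\mid b\in\gen a\}$ for $a\in C$, because the $e_j^q$ are linearly independent over the prime field. So $(\phi^q;\phi_1^q,\dots,\phi_s^q)$ is again a relation. By the refinement of (F1), after raising to such a power and multiplying by integers, we may assume that each $\phi_i$ lifts to a semi-invariant of $\calA$ of the same weight.

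Let $f_{ij}$ be the homogeneous components of this lift, and put $V_i=\sum_j\theta\gen{f_{ij}}$. Apply (F1) to the surjection
\[
\bigoplus_{d}\prod_{i,j}\gen{f_{ij}}^{d_{ij}}\longrightarrow\bigoplus_{e\in\N^s}V_1^{e_1}\cdots V_s^{e_s}
\]
and to $\phi$, placed in degree $(1,\dots,1)$. We obtain $\phi^n=\sum_d\theta(F_d)$. Here $F_d\in\prod\gen{f_{ij}}^{d_{ij}}$ is a semi-invariant of the same weight as $\phi^n$, and $\sum_jd_{ij}=n$ for each $i$. Some $\theta(F_d)$ is non-zero, and this $F_d$ gives a relation with tail $n\tau$.
\end{proof}

An invariant point $x$ satisfies, for every relation,
\begin{equation}\label{eq_ineq}
|f|\leq|f_1|\cdots|f_s| .
\end{equation}

\begin{corollary}\label{cor_tails}
Let $A$ be a $G$-domain over a field $k$.
\begin{enumerate}[(i)]
\item If $C$ is a $G$-domain over a field $L\supseteq k$ with $A\subseteq C=L\cdot A$, then $\Xi(C)=\Xi(A)$ and $\calT(C)=\calT(A)$.
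\item If $x$ is an invariant absolute value on $A$, then $\Xi(\gr_xA)=\Xi(A)$. The cone $\calT(\gr_xA)$ is generated by the tails of those relations of $A$ for which \eqref{eq_ineq} is an equality at $x$. These relations reduce to relations between homogeneous elements of $\gr_xA$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case one inclusion is clear. For the other, apply (F1) and Lemma \ref{lem_tails} to the surjection from the group ring $A[L^\times]$ onto $C$, and to \eqref{eq_Rees}, respectively.
\end{proof}

\subsection{Extending absolute values}
Let $A$ be a $G$-algebra over a valued field $k$. A point $z$ of $A^U$ is \emph{graded} if $|\sum f_\chi|_z=\max|f_\chi|_z$ for every weight decomposition. By the Gauss lemma, a multiplicative function on semi-invariants that extends $|\cdot|_k$ and is ultrametric on each weight space defines a unique graded point. The restriction of an invariant point is graded, because the weight components of $f$ lie in $\gen f$. For a linear form $\lambda$ on the weights, define the graded point $z+\lambda$ by
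\[
|f_\chi|_{z+\lambda}=e^{-\gen{\lambda,\chi}}|f_\chi|_z .
\]

\begin{proposition}\label{prop_image}
Let $A$ be a $G$-domain over $k$. A graded absolute value $z$ on $A^U$ extends to an invariant absolute value on $A$ if and only if it satisfies \eqref{eq_ineq} for every relation. Consequently the set $P(z)$ of all $\lambda\in\Xi(A)^*$ for which $z+\lambda$ extends is defined by the inequalities
\begin{equation}\label{eq_P}
\gen{\lambda,\tau}\leq\log\frac{|f_1|_z\cdots|f_s|_z}{|f|_z}.
\end{equation}
It is closed and convex, and its recession cone is $\calV(A)$ unless it is empty.
\end{proposition}

We prove a more precise statement, which will be used again.

\begin{lemma}\label{lem_extension}
Let $z$ be a graded absolute value on $A^U$, and let $\Phi$ be a set of non-zero semi-invariants such that $z$ satisfies \eqref{eq_ineq} whenever $f_1,\dots,f_s\in\Phi$. Let $H$ be the set of non-zero $h\in A^U$ of the form $\sum c_\nu m_\nu$, with $c_\nu\in k$, monomials $m_\nu$ in $\Phi$, and $|c_\nu m_\nu|_z\leq|h|_z$. Assume that $H\cup\{0\}$ contains a subring $E$ over which $A^U$ is algebraic. Then some invariant absolute value on $A$ agrees with $z$ on $H$.
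\end{lemma}

\begin{proof}
We may add $k^\times$ to $\Phi$. Let $A'_r$ be the sum of all products $\gen{f_1}\cdots\gen{f_s}$ with $f_i\in\Phi$ and $\prod|f_i|_z\leq r$. On the $G$-algebra $A'=\bigcup_rA'_r$, the formula $\|a\|=\inf\{r\mid a\in A'_r\}$ defines an invariant submultiplicative seminorm.

Let $h\in A'_r\cap A^U$. The $G$-ring $\bigoplus_{(d,\rho)}\prod_{f\in\Phi}\gen f^{d_f}$, summed over the pairs with $\prod|f|_z^{d_f}\leq\rho$, surjects onto $\bigoplus_\rho A'_\rho$. By (F1) some $h^n$ is a sum of semi-invariants, each lying in a single product with $\prod|f|_z^{d_f}\leq r^n$. The hypothesis on $z$ now gives $|h|_z\leq r$. It follows that $\|h\|=|h|_z$ for all $h\in H$.

The set $H$ is multiplicatively closed. Therefore
\[
\|a/h\|'=\inf_{h'\in H}\frac{\|ah'\|}{|hh'|_z}
\]
is a submultiplicative seminorm on $H^{-1}A'$, with $\|h^{\pm1}\|'=|h|_z^{\pm1}$ for $h\in H$. It dominates a multiplicative seminorm $x_0$ by \cite[Theorem 1.2.1]{Ber}. Then $x_0$ agrees with $z$ on $H$, and on $A'$ we have $x_0\leq\bfp(x_0)\leq\|\cdot\|$. So the invariant point $x_1=\bfp(x_0)$ of $A'$ also agrees with $z$ on $H$.

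If the $G$-stable ideal $\ker x_1$ were non-zero, it would contain a non-zero semi-invariant, and hence a non-zero element of $E$. This is impossible, so $x_1$ is an absolute value. Extend it to $\Frac A$ in any way, restrict to $A$, and apply $\bfp$. The last step does not change it on $A'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_image}]
Apply Lemma \ref{lem_extension} with $\Phi$ the set of all non-zero semi-invariants and $E=A^U$. Inequality \eqref{eq_ineq} at $z+\lambda$ is \eqref{eq_P}.
\end{proof}

\section{Abhyankar points}

Here we find the shape of $P(z)$ under a finiteness hypothesis on $z$. Let $A$ be a finitely generated $G$-domain over a valued field $k$. We call a graded absolute value $z$ on $A^U$ \emph{Abhyankar} if $A^U$ has a transcendence basis $h_1,\dots,h_n$ of semi-invariants such that
\[
\Big|\sum c_\nu h^\nu\Big|_z=\max|c_\nu h^\nu|_z
\]
on $E=k[h_1,\dots,h_n]$. The same basis then works for every $z+\lambda$.

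\subsection{Normal cones}

\begin{proposition}\label{prop_finite}
If $z$ is Abhyankar, then $P(z)$ is defined by finitely many of the inequalities \eqref{eq_P} and has non-empty interior. Let $\lambda\in P(z)$, and let $x$ be the invariant extension of $z+\lambda$. Then the outer normal cone of $P(z)$ at $\lambda$ is $\calT(\gr_xA)$.
\end{proposition}

\begin{proof}
The field $\Frac A^U$ is finite over $\Frac E$, so $z|_E$ has only finitely many graded extensions to $A^U$. For each of them other than $z$, choose a semi-invariant on which it differs from $z$. Let $\Phi$ consist of these semi-invariants and $h_1,\dots,h_n$. By (F1) the ring $S(\Phi)^U$ is generated over $\Z$ by finitely many relations.

Suppose that $z+\lambda$ satisfies \eqref{eq_ineq} for these generators. Then it does so for all relations with $f_1,\dots,f_s\in\Phi$. Lemma \ref{lem_extension} gives an invariant absolute value $x$ that agrees with $z+\lambda$ on $E\cup\Phi$. Now $x|_{A^U}-\lambda$ is a graded extension of $z|_E$ that agrees with $z$ on $\Phi$, so it equals $z$. Hence the generators suffice to define $P(z)$.

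Inequalities with $\tau=0$ always hold. The remaining ones, finite in number, hold strictly at large multiples of a regular antidominant coweight. So the interior is non-empty.

The normal cone at $\lambda$ is generated by the tails of those defining inequalities that are equalities at $\lambda$. It also contains the tail of every other relation for which equality holds. Corollary \ref{cor_tails}(ii) identifies it with $\calT(\gr_xA)$.
\end{proof}

In particular, $\calT(A)$ is finitely generated whenever an Abhyankar $z$ exists, and it is the union of the normal cones of $P(z)$. Such a $z$ always exists. Take a transcendence basis of semi-invariants, extend any monomial absolute value from $E$ to $A^U$, and pass to the graded absolute value with the same values on semi-invariants.

\subsection{Dihedral angles}
Fix a rational $W$-invariant scalar product on $M_\R$. Recall that the \emph{spherical roots} of a spherical variety are the outer normals to the facets of its valuation cone. The following is due to Brion \cite{Bri} in characteristic zero and to Knop \cite[Lemma 4.1 and Section 4]{Kno14} in general.

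\begin{theorem}[Brion, Knop]\label{thm_Knop}
Let $Z$ be a $G$-variety with a dense $B$-orbit over an algebraically closed field. For each spherical root $\sigma$ of $Z$, some element of $W$ acts on $M(Z)_\R$ as the orthogonal reflection along $\sigma$. If the characteristic is not $2$, distinct spherical roots have non-positive scalar product.
\end{theorem}

If $Z=\Spec C$, then Proposition \ref{prop_image}, applied to the trivial absolute value, shows that the valuation cone is $\calV(C)$. So the spherical roots span the extremal rays of $\calT(C)$. Knop observed in \cite{Kno93,Kno14} that statements of this kind pass from the spherical case to arbitrary complexity. We give the version that we need.

\begin{lemma}\label{lem_angles}
Let $C$ be a $G$-domain over a field $\ell$, with $\calT(C)$ finitely generated.
\begin{enumerate}[(i)]
\item If $\calT(C)$ is a ray, it spans the subspace $(\omega-1)\Xi(C)$ for some $\omega\in W$.
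\item If $\calT(C)$ is two-dimensional and $\operatorname{char}\ell\neq2$, its angle is at least $\pi/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a finitely generated $G$-subalgebra with the same $\Xi$ and $\calT$, and then to the quotient of $C\otimes\overline\ell$ by a minimal prime. By Corollary \ref{cor_tails}(i) we may thus assume that $C$ is finitely generated and $\ell$ is algebraically closed.

Give $\ell$ the trivial absolute value. Choose an Abhyankar $z$ for which the numbers $|h_i|_z$ are multiplicatively independent. The residue field of $z$ is then $\ell$. Pick $\lambda\in P(z)$ whose normal cone $\calT'\subseteq\calT(C)$ has the same dimension as $\calT(C)$, and let $x$ extend $z+\lambda$. By Proposition \ref{prop_finite} and Corollary \ref{cor_tails}(ii), there is a finitely generated graded $G$-subalgebra $C'\subseteq\gr_xC$ with $\Xi(C')=\Xi(C)$ that contains homogeneous relations whose tails generate $\calT'=\calT(\gr_xC)$. The degrees of $C'$ generate the character group of a torus $T'$. So $C'$ is a $(G\times T')$-domain, and its tail cone is $\calT'\times\{0\}$.

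Let $\phi,\phi'\in C'$ be non-zero semi-invariants of the same weight and degree. By (F1), powers $\phi^n$ and $\phi'^n$ lift to semi-invariants $f,f'\in C$ of the same weight, with $|f|_z=|f'|_z$. Then $|f-cf'|_z<|f|_z$ for some $c\in\ell$, and the same holds at $x$. So $\phi^n=c\phi'^n$, and $\phi/\phi'\in\ell$. By Rosenlicht's theorem, $B\times T'$ has a dense orbit in $\Spec C'$.

Now apply Theorem \ref{thm_Knop} to $G\times T'$, with the characters of $T'$ orthogonal to $M_\R$. In case (ii) the subcone $\calT'$ already has angle at least $\pi/2$. In case (i) there is $\omega\in W$ such that $\omega-1$ maps the weight space of $C'$ for $G\times T'$ onto the line spanned by $\calT'$. That weight space projects onto $\Xi(C)$, and $\omega-1$ kills the characters of $T'$. This proves (i).
\end{proof}

Let $\Sigma(A)$ be the set of unit vectors that are non-negative combinations of positive roots and span a line of the form $(\omega-1)\Xi(A)$ with $\omega\in W$. This set is finite and depends only on $\Xi(A)$.

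\begin{proposition}\label{prop_Abhyankar}
Let $z$ be Abhyankar. The outer unit normals to the facets of $P(z)$ lie in $\Sigma(A)$. If $p\neq2$, they are linearly independent and span the extremal rays of $\calT(A)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem_angles} to the domains $\gr_xA$ of Proposition \ref{prop_finite}. Interior points of facets give the first assertion. For $p\neq2$, interior points of faces of codimension two show that the normals of adjacent facets have non-positive scalar product.

The rest is a classical argument on acute-angled polyhedra (compare \cite{And}). Identify $\Xi(A)^*$ with $\Xi(A)$. Let $\Gamma\neq\Gamma'$ be any two facets, with outer normals $\sigma$ and $\sigma'$, and take $v\in\Gamma'\setminus\Gamma$. The orthogonal projection of $v$ to the hyperplane of $\Gamma$ is $v+t\sigma$ with $t>0$. It satisfies the inequalities of all facets adjacent to $\Gamma$, so it lies in $\Gamma$. It therefore satisfies the inequality of $\Gamma'$, which gives $(\sigma,\sigma')\leq0$.

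The normals lie in an open half-space, being non-zero non-negative combinations of positive roots. Vectors in an open half-space with pairwise non-positive scalar products are linearly independent. Finally, the normals generate the union $\calT(A)$ of the normal cones.
\end{proof}

\section{Lifting to Abhyankar points}

The following theorem removes the finiteness hypothesis of the previous section.

\begin{theorem}\label{thm_lifting}
Let $A$ be a finitely generated $G$-domain over $k$, let $z$ be a graded absolute value on $A^U$, and let $\lambda_1,\dots,\lambda_m\in P(z)$ with $m\geq1$. Then there are a valued extension $L$ of $k$, a $G$-domain $C$ over $L$ with $A\subseteq C=L\cdot A$, and an Abhyankar graded absolute value $w$ on $C^U$ extending $z$, such that $\lambda_1,\dots,\lambda_m\in P(w)$.
\end{theorem}

Each $\lambda_i$ gives its own way of moving $z$ along the orbits of $G^\circ$. We first enlarge the ground field until no non-constant residue is preserved by all these motions. We then show that a finite chain of motions reproduces the point itself, which forces it to be Abhyankar. The first idea is modeled on the rationally chain connected quotients of Campana \cite{Cam} and Koll\'ar--Miyaoka--Mori \cite{KMM}. The use of spherical completeness in the second comes from the theory of stable domination \cite{HHM}.

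\subsection{Two lemmas on fields}

\begin{lemma}\label{lem_orbits}
Let $C$ be a $G$-domain of finite transcendence degree over an algebraically closed field, and put $F=\Frac C$.
\begin{enumerate}[(i)]
\item The transcendence degree of $C$ over $C^U$ is the number of positive roots whose coroots do not vanish on $\Xi(C)$.
\item The field $F^G$ lies in $\Frac C^U$ and is algebraically closed in $F$. Inside $F(G)$, the fields $\mu(F)$ and $F$ are algebraically disjoint over $F^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Invariant fractions of a connected unipotent group are fractions of invariants, so $F^G\subseteq\Frac C^U$. The field $F^G$ is algebraically closed in $F$ because $G$ is connected. For the remaining claims we may pass to a large finitely generated $G$-subalgebra. Then $\trdeg(F\mu(F)/F)$ is the dimension of a general orbit, which is $\trdeg(F/F^G)$ by Rosenlicht's theorem. This proves (ii).

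Part (i) is a form of the local structure theorem of \cite{Kno93}. Let $Q=Q_uG'\supseteq B$ be the parabolic subgroup whose Levi factor $G'$ has as coroots those that vanish on $\Xi(C)$. Choose a non-zero semi-invariant $f$ whose weight $\chi$ vanishes on no other coroot, and let $V$ be the linear span of $\gen f$. A regular cocharacter of $T$ contracts the open set $\{f\neq0\}$ of lines in $V^*$ to the line of lowest weight $-\chi$. The stabilizer of this line in $Q_u$ is finite. By semicontinuity, $Q_u$ has finite stabilizers on $\{f\neq0\}$, and hence at general points of $\Spec C$. So $\trdeg(C/C^{Q_u})=\dim Q_u$.

The semi-invariants of the $G'$-algebra $C^{Q_u}$ are those of $C$, and each spans a $G'$-stable line. By (F2), applied to $G'$, the ring $C^{Q_u}$ is integral over $C^U$.
\end{proof}

\begin{lemma}\label{lem_chain}
Let $\kappa$ be an extension of finite transcendence degree of an algebraically closed field $\ell$. Let $F_1,\dots,F_m$ be intermediate fields, each algebraically closed in $\kappa$, with $\bigcap F_i=\ell$. Let $\ell_0\subseteq\ell_1\subseteq\cdots$ be extensions of $\ell$ and let $\iota_n\colon\kappa\to\ell_n$ be $\ell$-embeddings. Suppose that, whenever $n\equiv i\bmod m$, we have $\iota_{n+1}=\iota_n$ on $F_i$, and $\iota_{n+1}(\kappa)$ is algebraically disjoint from $\ell_n$ over $\iota_n(F_i)$. Then $\iota_n$ induces an injection $\kappa\otimes_\ell\ell_0\to\ell_n$ for all large $n$.
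\end{lemma}

\begin{proof}
Replace all fields by their perfect closures. The extensions $\kappa/F_i$ become regular, so algebraic disjointness implies linear disjointness \cite[Chapter VIII, Section 4]{Lan}. Let $\frakp_n$ be the kernel of $\kappa\otimes_\ell\ell_0\to\ell_n$. For $n\equiv i$ the map $\kappa\otimes_{F_i}\ell_n\to\ell_{n+1}$ is injective, and therefore
\[
\frakp_{n+1}=\kappa\cdot\big(\frakp_n\cap(F_i\otimes_\ell\ell_0)\big)\subseteq\frakp_n .
\]
The ring $\kappa\otimes_\ell\ell_0$ has finite Krull dimension, so this chain of primes becomes constant, say equal to $\frakp$. As a $\kappa$-subspace of $\kappa\otimes_\ell\ell_0$, the ideal $\frakp$ is defined over every $F_i$. A subspace has a smallest field of definition \cite[Chapter II, \S8.6]{Bou}, so $\frakp$ is defined over $\ell$. Hence $\frakp=\kappa\cdot(\frakp\cap\ell_0)=0$.
\end{proof}

\subsection{Configurations}
Keep the notation of Theorem \ref{thm_lifting}, and extend the $\lambda_i$ to linear forms on $M_\R$. For a valued extension $L$ of $k$ write $A_L=A\otimes_kL$ and $R_L=A_L^U=A^U\otimes_kL$. A \emph{configuration} over $L$ is a tuple $(x_1,\dots,x_m)$ of invariant points of $A_L$ such that the graded point
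\[
w=x_i|_{R_L}-\lambda_i
\]
does not depend on $i$. These points may have non-zero kernels. By assumption we are given a configuration over $k$ with $w=z$. Call a valued field \emph{large} if it is algebraically closed and spherically complete and has value group $\R_{>0}$. Every valued field has a large extension.

\begin{lemma}\label{lem_basechange}
Every configuration extends to a configuration over a large field.
\end{lemma}

\begin{proof}
We first pass from $L$ to its algebraic closure $\overline L$. Extend each $x_i$ to a multiplicative seminorm on $A_{\overline L}$ and apply $\bfp$. This gives invariant extensions $x_i'$. The seminorms $x'_i|_{R_{\overline L}}-\lambda_i$ all extend $w$, so they are conjugate under $\operatorname{Aut}(\overline L/L)$. After conjugating the $x_i'$ they coincide. We give $\overline L$ the absolute value that they induce.

Now let $L$ be algebraically closed and let $L'$ be a large extension. The tensor product seminorm of $x_i$ on $A_L\otimes_LL'$ is multiplicative by \cite[Corollaire 3.14]{Poi}, applied to the completions. It extends $x_i$, and it is invariant because the $D_j$ are $L$-linear contractions. Tensoring with $L'$ preserves isometric embeddings \cite[Section 3]{Poi} and orthogonal direct sums. Its restriction to $R_{L'}$ is therefore $w'+\lambda_i$, where $w'$ is the tensor product seminorm of $w$.
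\end{proof}

After a first application of this lemma we can fix points $t_i$ of $T$ with $|\chi(t_i)|=e^{-\gen{\lambda_i,\chi}}$ for all $\chi\in M$. From now on all fields contain this first large field. To a configuration over $L$ we attach the valued fields
\[
K=\Frac(R_L/\ker w)\qquad\text{and}\qquad K_i=\Frac(A_L/\ker x_i).
\]
The automorphism $f_\chi\mapsto\chi(t_i)^{-1}f_\chi$ of $R_L$ induces an isometric embedding $K\subseteq K_i$. Since $x_i$ is invariant, the coaction induces an isometric embedding $\mu_i\colon K_i\to K_i(G)$. All of these are compatible with extensions of configurations.

An element $\phi\in K$ is \emph{inert} if $|\phi|=1$ and $|\mu_i(\phi)-\phi|<1$ for every $i$.

\begin{lemma}\label{lem_inert}
The configuration extends to one over a large field $L$ for which the residue of every inert element lies in $\widetilde L$.
\end{lemma}

\begin{proof}
We first make the inert elements of a given configuration over $L$ residually constant. For each inert $\phi$ choose a variable $a_\phi$ and a real number $\rho_\phi$ with
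\[
\max_i|\mu_i(\phi)-\phi|<\rho_\phi<1 .
\]
Give the rational function field $K_i(a)=K_i(a_\phi)_\phi$ the Gauss absolute value in the variables $a_\phi-\phi$, with radii $\rho_\phi$. Its restriction to $K(a)$ does not depend on $i$, and neither does its restriction to $L'=L(a)$.

Extend $\mu_i$ by $a_\phi\mapsto a_\phi$. The absolute value of $K_i(a)(G)=K_i(G)(a)$ is the Gauss absolute value over $K_i(G)$ in the variables $a_\phi-\phi$. By the choice of the radii, it is also the Gauss absolute value in the variables $a_\phi-\mu_i(\phi)$. Hence the extended $\mu_i$ is isometric. The homomorphisms $A_{L'}\to K_i(a)$ thus define a configuration over $L'$, in which $|\phi-a_\phi|<1$ for all the given $\phi$.

Now construct a chain of configurations indexed by the countable ordinals. At successor steps apply the construction above, followed by Lemma \ref{lem_basechange}. At limit steps take unions. Let $L$ be the union of all the fields. It is algebraically closed and has value group $\R_{>0}$. The centers of any nested sequence of balls lie in a single large field of the chain, so $L$ is spherically complete. Finally, every inert element of the resulting field $K$ is defined, and inert, at some stage. Its residue lies in $\widetilde L$ by the next step of the chain.
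\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lifting}]
Take a configuration as in Lemma \ref{lem_inert}. Let $\ell$, $\kappa$, $\kappa_i$ be the residue fields of $L$, $K$, $K_i$. The main point is to prove that
\begin{equation}\label{eq_goal}
\trdeg(\kappa/\ell)=\trdeg(K/L).
\end{equation}

\emph{Step 1: The residue fields.}
Put $A_i=A_L/\ker x_i$, and let $\widetilde A_i$ be the quotient of its closed unit ball by its open unit ball. This is a $G$-domain over $\ell$. Since $|L^\times|=\R_{>0}$, its fraction field is $\kappa_i$. By (F1) and its refinement, $\Xi(\widetilde A_i)=\Xi(A_i)$, the field $\Frac A_i^U$ is algebraic over $K$, and $\Frac\widetilde A_i^U$ is purely inseparable over $\kappa$. Lemma \ref{lem_orbits}(i), applied to $A_i$ and $\widetilde A_i$, gives
\begin{equation}\label{eq_relative}
\trdeg(K_i/K)=\trdeg(\kappa_i/\kappa).
\end{equation}
Put $F_i=\kappa\cap\kappa_i^G$. By Lemma \ref{lem_orbits}(ii), $F_i$ is algebraically closed in $\kappa$, and $\kappa_i^G$ is purely inseparable over $F_i$. The non-zero elements of $\bigcap F_i$ are residues of inert elements, so $\bigcap F_i=\ell$.

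\emph{Step 2: A chain of motions.}
We construct valued fields $L_0\subseteq L_1\subseteq\cdots$ and isometric $L$-embeddings $\iota_n\colon K\to L_n$. Start with $L_0=K$ and $\iota_0=\mathrm{id}$. Given $\iota_n$, let $i\equiv n\bmod m$.

Lift a transcendence basis of $\kappa_i/\kappa$ to elements $s_1,\dots,s_d\in K_i$. Then $K(s)$ carries the Gauss absolute value, and $K_i$ is algebraic over $K(s)$ by \eqref{eq_relative}. Give the rational function field $L_n(s)$ the Gauss absolute value, and extend it to an algebraic closure $L_n'$. All extensions of an absolute value to an algebraic closure are conjugate. So $\iota_n$ extends to an isometric embedding $K_i\to L_n'$. Put $L_{n+1}=L'_n(G)$, and let $\iota_{n+1}$ be the composition
\[
K\subseteq K_i\xrightarrow{\ \mu_i\ }K_i(G)\longrightarrow L_n'(G).
\]
By construction,
\begin{equation}\label{eq_tower}
\trdeg(L_n/L_0)=\trdeg(\widetilde L_n/\widetilde L_0)<\infty\qquad\text{for all }n.
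\end{equation}

The reductions of $\iota_{n+1}$ and $\iota_n$ agree on $F_i$. Elements of $\kappa$ that are algebraically independent over $F_i$ remain so over $\kappa_i^G$. By Lemma \ref{lem_orbits}(ii), their images in $\kappa_i(G)$ under the coaction are algebraically independent over $\kappa_i$. Hence their images in $\widetilde L_n'(G)$ are algebraically independent over $\widetilde L_n'$. Lemma \ref{lem_chain} therefore applies, and for some $n$ the map
\begin{equation}\label{eq_inj}
\kappa\otimes_\ell\widetilde L_0\longrightarrow\widetilde L_n
\end{equation}
induced by $\iota_n$ is injective.

\emph{Step 3: Comparing transcendence degrees.}
Since $L$ is large, every finite-dimensional $L$-subspace of $K$ has an orthonormal basis $(b_j)$; see \cite[Section 2.4.4]{BGR}. The residues of the $b_j$ are linearly independent over $\ell$. By the injectivity of \eqref{eq_inj}, the elements $\iota_n(b_j)$ are orthonormal over $L_0$. Consequently $K\otimes_LL_0\to L_n$ is injective, and the fraction field $K'$ of its image has residue field $\Frac(\kappa\otimes_\ell\widetilde L_0)$. Thus
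\[
\trdeg(K'/L_0)=\trdeg(K/L)\qquad\text{and}\qquad\trdeg(\widetilde K'/\widetilde L_0)=\trdeg(\kappa/\ell).
\]
In each of the extensions $L_n/K'$ and $K'/L_0$, the residual transcendence degree is at most the transcendence degree. By \eqref{eq_tower} equality holds in both. This proves \eqref{eq_goal}.

\emph{Step 4: Conclusion.}
The $G$-stable primes $\ker x_i$ contain the same semi-invariants, so they are equal. Let $C$ be the quotient of $A_L$ by this prime. Then $A\subseteq C=L\cdot A$, because $x_i$ restricts to an absolute value on $A$. By (F1) the graded absolute value $x_i|_{C^U}-\lambda_i$ does not depend on $i$, and we again denote it by $w$. It extends $z$, and $\lambda_i\in P(w)$ for all $i$.

Since $w$ is graded, $\kappa$ is generated by the residues of semi-invariants of absolute value one. Choose a transcendence basis of $\kappa/\ell$ among these residues. By \eqref{eq_goal} the corresponding semi-invariants form a transcendence basis of $C^U$, and their monomials are orthonormal. So $w$ is Abhyankar.
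\end{proof}

\section{Skeletons and polyhedra}

We now assemble the proof of Theorem \ref{thm_main}, starting with the affine form of part (iii).

\begin{proposition}\label{prop_shape}
Let $A$ be a finitely generated $G$-domain over $k$, and let $z$ be a graded absolute value on $A^U$ with $P(z)\neq\emptyset$. Then $P(z)$ is a polyhedron with recession cone $\calV(A)$. If $p\neq2$, it is a translate of $\calV(A)$.
\end{proposition}

\begin{proof}
If $p=2$, put $\Sigma=\Sigma(A)$. Otherwise let $\Sigma$ consist of the unit vectors on the extremal rays of $\calT(A)$. For $\sigma\in\Sigma$ let $h(\sigma)\in\R\cup\{\infty\}$ be the supremum of $\gen{\cdot,\sigma}$ on $P(z)$. We claim that
\[
P(z)=\{\lambda\mid\gen{\lambda,\sigma}\leq h(\sigma)\text{ for all }\sigma\in\Sigma\}.
\]
Since $P(z)$ is closed, it suffices to show that it contains every $\lambda$ for which all these inequalities are strict. Indeed, such points are dense in the right-hand side, as one sees by adding a small regular antidominant coweight.

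For each $\sigma\in\Sigma$ choose $\lambda_\sigma\in P(z)$ with $\gen{\lambda_\sigma,\sigma}>\gen{\lambda,\sigma}$. Apply Theorem \ref{thm_lifting} to these points, or to any one point of $P(z)$ if $\Sigma$ is empty. We obtain $C$ and $w$, with $\Xi(C)=\Xi(A)$ and $\calT(C)=\calT(A)$ by Corollary \ref{cor_tails}(i). By Proposition \ref{prop_Abhyankar} the polyhedron $P(w)$ has all its facet normals in $\Sigma$. It contains every $\lambda_\sigma$, so it contains $\lambda$. Restricting invariant absolute values from $C$ to $A$ shows that $P(w)\subseteq P(z)$. This proves the claim.

The recession cone is given by Proposition \ref{prop_image}. If $p\neq2$, the numbers $h(\sigma)$ are finite by \eqref{eq_P}, and $\Sigma$ is linearly independent by Proposition \ref{prop_Abhyankar}. So $P(z)$ is a translate of $\calV(A)$.
\end{proof}

To pass to projective schemes we use affine cones. Let $Y$ be an integral $G$-stable closed subscheme of the projective space of a $G$-module. Its homogeneous coordinate ring $A$ is a domain for $\widehat G=G\times\G_m$. In what follows, semi-invariants and invariant points of $A$ refer to $\widehat G$. Fix a non-zero semi-invariant $f_0\in A$ of degree one. Every element of $k(Y)^{(B)}$ is a quotient of semi-invariants of the same degree. So the formula
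\[
|f|_z=\exp\big(-u(f/f_0^{\deg f})\big)
\]
identifies the points $u\in\bigsqcup_yN_y$ with the graded absolute values $z$ on $A^U$ that satisfy $|f_0|_z=1$.

\begin{lemma}\label{lem_cone}
Let $u\in N_y$ correspond to $z$. Then $u$ comes from at most one invariant absolute value on $k(Y)$, and it does so if and only if $0\in P(z)$. Under the decomposition of $\Xi(A)^*$ given by the weight of $f_0$, we have
\[
P(z)=(P_y-u)\times\R\qquad\text{and}\qquad\calV(A)=\calV(Y)\times\R .
\]
\end{lemma}

\begin{proof}
The map $\bfp$ commutes with the projection from the punctured cone to $Y$. So an invariant absolute value on $A$ restricts to one on $k(Y)$. Conversely, given an invariant absolute value on $k(Y)$, lift it to $A$, apply $\bfp$, and multiply by $r^{\deg}$ for a suitable $r>0$. This gives an invariant lift with $|f_0|=1$. The first assertion now follows from Proposition \ref{prop_injective}.

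Tails have degree zero, which gives the formula for $P(z)$. The formula for $\calV(A)$ is the special case where $k$ and $u$ are trivially valued, by Proposition \ref{prop_image}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $X'\subseteq X$ is a $G$-stable open subscheme, then $N_\R(X')$ is an open subspace of $N_\R(X)$, and its preimage under $\trop$ is $X'^{an}$. Being a closed embedding is local on the target. By local linearity we may therefore assume that $X$ is a closed $G$-stable subscheme of the projective space of a $G$-module. Let $A_X$ be its homogeneous coordinate ring.

(i) By Proposition \ref{prop_retraction} we have to show that $\trop\colon\frakS(X)\to N_\R(X)$ is a closed embedding. It is continuous by the definition of the topology, and injective by Lemma \ref{lem_cone}. Its source is compact, so it remains to see that $N_\R(X)$ is Hausdorff.

A point $(Y,u)$ determines a graded point of $A_X^U$ up to scaling, and hence a point of the Hausdorff space $(\Proj A_X^U)^{an}$. This map is continuous: on the chart defined by a semi-invariant $f$, the absolute value of a sum of semi-invariants $h_\chi/f^n$ of distinct weights is $\max_\chi\exp(-u(h_\chi/f^n))$. It is also injective. The kernel of the graded point determines $Y$ by Proposition \ref{prop_injective}, and its values determine $u$ by (F1). So $N_\R(X)$ is Hausdorff.

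(ii) Let $A$ be the homogeneous coordinate ring of $Y$. Suppose that $P_y\neq\emptyset$. Then there is an invariant absolute value $x$ on $A$ that induces $y$. Represent it by a point $\xi$ of the cone with values in a non-Archimedean field $L$. Let $\Omega\subseteq G_L^{an}$ be defined by $|h-h(1)|<1$ for $h$ in a finite set of generators of the ring $\Z[G]$. For $g\in\Omega$ and non-zero $a\in A$ we have
\[
|a(g\xi)-a(\xi)|\leq\max_j|e_j(g)-e_j(1)|\cdot|D_ja|_x<|a|_x .
\]
So $g\xi$ also represents $x$, and $y$ is thick.

Conversely, let $L$, $\xi$ and $\Omega$ witness that $y$ is thick. We may assume that $L$ is non-trivially valued. Let $U^-$ be the unipotent subgroup opposite to $U$, and choose $t\in T(L)$ with $t^{-1}(U^-)^\circ t\subseteq\Omega$. The reduction of $\gamma$ is generic and so lies in the big cell. Hence $\gamma=b\gamma^-$ with integral points $b$ of $B$ and $\gamma^-$ of $U^-$, and
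\[
\gamma t\xi=bt\cdot(t^{-1}\gamma^-t)\xi .
\]
Every $\phi\in k(Y)^B$ takes the same value at $\gamma t\xi$ as at the point $(t^{-1}\gamma^-t)\xi$ of $\Omega\xi$. Moreover $\gamma t\xi$ lies over the generic point of $Y$, because $\xi$ does. Hence $\trop(t\xi)\in N_y$.

Finally, let $y$ be Abhyankar, i.e.\ monomial on some transcendence basis $\phi_1,\dots,\phi_c$ of $k(Y)^B$. Write $\phi_j=h_j/h_0$ with semi-invariants $h_0,\dots,h_c\in A$ of a common weight and positive degree. Add further semi-invariants whose weights complete that of $h_0$ to a basis of $\Xi(A)$. The result is a transcendence basis of $A^U$. Its monomials are orthogonal for any $z$ inducing $y$, since those of a fixed weight are a common multiple of distinct monomials in the $\phi_j$. So $z$ is Abhyankar, and $P_y\neq\emptyset$ by Proposition \ref{prop_finite}.

(iii) This is Proposition \ref{prop_shape} for $\widehat G$, combined with Lemma \ref{lem_cone}.
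\end{proof}

\begin{example}\label{ex_group}
Let $X=G$ with the action by left multiplication. For a simple root $\alpha$, let $\partial$ be the derivation given by a root vector for $-\alpha$. Some $B$-invariant rational function $f_2/f_1$, with $f_1$ and $f_2$ semi-invariants of the same weight, is not killed by $\partial$. Then
\[
(f_1\partial f_2-f_2\partial f_1;\ f_1,f_2)
\]
is a relation with tail $\alpha$. So $\calV(X)$ is the antidominant Weyl chamber, as claimed in the introduction.
\end{example}

\begin{example}\label{ex_conics}
The last assertion of Theorem \ref{thm_main} fails for $p=2$. The reason is the exceptional valuation cone of the space of conics in characteristic $2$, found by Schalke (see \cite{Kno14}). Let $k=\mathbb{C}_2$ and $G=\SL_3$. Let $X$ be the variety of ternary quadratic forms $q=\sum_{i\leq j}a_{ij}x_ix_j$ with half-discriminant $1$. The half-discriminant is an integral cubic in the $a_{ij}$, equal to $ab^2$ on $ax_1^2+bx_2x_3$.

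Here $k(X)^B=k$, so there is only one $y$. The absolute values $r_1,r_2$ of the semi-invariants $a_{11}$ and $4a_{11}a_{22}-a_{12}^2$ are coordinates on $N_y$. At $\bfp(q)$ they are the Gauss norms of $q$ and of its adjoint form. The spherical roots of $X$ are $2\alpha_1$ and $2\alpha_2$, so the translates of $\calV(X)$ are the sets
\[
\{r_2\leq c_1r_1^2,\ \ r_1\leq c_2r_2^2\}.
\]
The adjoint of $ax_1^2+bx_2x_3$ is $-b^2x_1^2-4abx_2x_3$. Taking $(a,b)=(1,1)$, and $(a,b)=(c,4c)$ with $16c^3=1$, we find that $P_y$ contains $(1,1)$ and $(|c|,|c|^{-1})$. A translate of $\calV(X)$ containing both points has $c_1\geq1$ and $c_2\geq|16|^{-1}$. It therefore contains $(r,r^2)$ for $r=|16|^{1/3}<1$. But $r_1\geq1$ on $P_y$, since the half-discriminant is $1$. So $P_y$ is not a translate of $\calV(X)$.
\end{example}

\end{document}
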